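\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hcentering,hscale=0.7,vscale=0.78]{geometry}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{notat}{Notation}
\swapnumbers
\newtheorem{step}{Step}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\erz}[1]{\langle #1\rangle}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Z}{\mathbf{Z}}
\DeclareMathOperator{\C}{\mathbf{C}}
\DeclareMathOperator{\N}{\mathbf{N}}
\DeclareMathOperator{\Hei}{\mathbf{H}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Noncoprime Fixed Point Free Action without Regular Orbits}
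\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let a nilpotent group $A$ act fixed point freely on a group $G$ of odd order. We prove that the Fitting height of $G$ is at most the composition length of $A$, provided that the Sylow subgroups of $A$ are cyclic for the primes dividing $\abs G$. The other Sylow subgroups of $A$ are arbitrary, and the bound is sharp. We also obtain the sharp bound for the Fitting height of a group of odd order in terms of the order of an anticentral element.
\end{abstract}
\maketitle

\section{Definitions}
All groups are finite. We write $h(G)$ for the Fitting height of a solvable group $G$, and $\ell(A)$ for the number of prime factors of $\abs A$, counted with multiplicity. The stabilizer in $A$ of an object $x$ is $\C_A(x)$. If $A$ is nilpotent, then $A_p$ is its Sylow $p$-subgroup and $A_{p'}$ its $p$-complement.

\begin{defi}
An $A$-module is \emph{eccentric} if none of its composition factors is trivial.
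\end{defi}
This property is not affected by dualizing or by extending the field. For nilpotent $A$ it says that $A$ fixes no nonzero vector.

A long-standing conjecture asserts that $h(G)\leq\ell(A)$ whenever a nilpotent group $A$ acts on a solvable group $G$ with $\C_G(A)=1$. Dade~\cite{dade} proved an exponential bound, and Jabara~\cite{jab} a quadratic one for cyclic $A$. For coprime action, the conjecture was proved by Berger~\cite{berger} when $A$ involves no wreath product $C_p\wr C_p$, and recently in general by Turull and Yang~\cite{ty}. Building on their work, Ercan and G\"ulo\u{g}lu~\cite{eg} proved it for cyclic $A$ and $G$ of odd order. The sharp and nearly sharp noncoprime bounds for noncyclic $A$ in \cite{egj,ge} depend on the existence of regular orbits. We prove a case of the conjecture in which neither coprimeness nor regular orbits are available.

\begin{thm}\label{main}
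Let the nilpotent group $A$ act on the group $G$ of odd order with $\C_G(A)=1$. If $A_p$ is cyclic for every prime $p$ dividing $\abs G$, then $h(G)\leq\ell(A)$.
\end{thm}
Thus $A=A_0\times C$, where $C$ is cyclic and $A_0$ is any nilpotent group of order prime to $\abs G$. In particular, $A_2$ is arbitrary. For such groups, Turull's theorem~\cite{tur} combined with~\cite{eg} gives the bound $2\ell(A_0)+\ell(C)$. We do not settle the full conjecture.

Following Ladisch~\cite{lad}, call $a\in G$ \emph{anticentral} if $\abs{\C_G(a)}=\abs{G:G'}$. He showed that such an element forces $G$ to be solvable. Our proof uses the absence of fixed points only on certain noncentral sections, and so it also gives a quantitative form of this result.

\begin{thm}\label{anti}
If a group $G$ of odd order has an anticentral element $a$, then $h(G)\leq\ell(\erz a)+1$.
\end{thm}

\section{Examples}
The first construction is standard. It shows that both bounds are attained.
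\begin{example}
Let $A=B_0>\dots>B_n=1$ be a chief series of a nilpotent group. Choose odd primes $p_i$ with $p_i\neq p_{i-1}$ and $p_i\neq\abs{B_{i-1}:B_i}$. They may divide $\abs A$. Let $U_i\neq0$ be an $\F_{p_i}[A/B_i]$-module without nonzero $B_{i-1}$-fixed vectors, and put
\[ G_0=1,\qquad G_i=G_{i-1}\ltimes(\F_{p_i}[G_{i-1}]\otimes U_i). \]
Then $B_i$ centralizes $G_i$, so $\C_{G_n}(A)=1$, and $h(G_n)=n$. If $A=\erz a$, then $a$ is anticentral in $AG_n$, which has Fitting height $n+1$.
\end{example}
\begin{example}
Let $A=D_8$ act naturally on $P=\F_3^2$. Every vector is fixed by a reflection, so $\F_5[P]\otimes\det$ is an eccentric $A$-module, although $A$ is already faithful on $P$. Hence one cannot prove Theorem~\ref{main} by showing that the kernels of $A$ on successive Fitting factors decrease. We use stabilizers instead.
\end{example}
\begin{example}\label{bad}
Let $D=\F_q^2$ act on $X=\F_q^2\oplus\F_q$ by $(x,t)d=(x,t+x\cdot d)$. The linear form $(x,t)\mapsto t$ has trivial stabilizer, but no point of $X$ has. So Proposition~\ref{orbit} below needs its hypothesis on $D_q$.
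\end{example}

\section{Orbits}
From now on, $p$ and $q$ are distinct odd primes.

\begin{lem}\label{sync}
Let $H\times K$ act linearly on an $\F_q$-space $X$, where $q\nmid\abs K$. For $x_1,x_2\in X$ there is $x\in X$ with $\C_H(x)\leq\C_H(x_1)$ and $\C_K(x)\leq\C_K(x_2)$.
\end{lem}
\begin{proof}
We may assume that $X$ is homogeneous for $K$. Then $X=S\otimes_kM$, where $S$ is an irreducible $K$-module, $k=\End_K(S)$, and $H$ acts on $M$. For $x\in X$ there are smallest subspaces $S(x)$ and $M(x)$ with $x\in S(x)\otimes M(x)$. They have equal dimension, and every pair of subspaces of equal dimension occurs. Moreover $\C_K(x)=\C_K(S(x))$ and $\C_H(x)=\C_H(M(x))$. Both $M(x_1)$ and $S(x_2)$ have dimension at most $\min(\dim S,\dim M)$. So there is $x$ with $M(x)\supseteq M(x_1)$ and $S(x)\supseteq S(x_2)$.
\end{proof}

\begin{prop}\label{orbit}
Let the nilpotent group $D$ act by affine maps on an affine space $X$ over $\F_q$, with $D_q$ cyclic. Let $\theta$ be a linear form on the space of translations. Then there is $x\in X$ such that $\C_D(x)$ fixes $\theta$ and $\C_{D_{2'}}(x)$ acts trivially on $X$.
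\end{prop}
\begin{proof}
Take a fixed point of $D_{q'}$ as origin. Every subgroup of $D_2$ has equally many fixed points on $X$ and $X^*$, so these $D_2$-sets are isomorphic. Thus some point has the same stabilizer in $D_2$ as $\theta$. For each odd prime $t\neq q$, the group $D_t/\C_{D_t}(X)$ has a regular orbit on $X$ \cite[\S4]{mw}. By Lemma~\ref{sync}, some $x$ satisfies the assertion for $D_{q'}$.

Suppose that $\C_{D_q}(x)$ acts nontrivially. Then $x$ lies in the fixed set $X_0$ of the unique subgroup of order $q$ in $D_q/\C_{D_q}(X)$. This is a proper $D$-invariant affine subspace. Take $y\neq0$ in a $D_{q'}$-invariant complement to the direction of $X_0$. Then $x+y\notin X_0$ and $\C_{D_{q'}}(x+y)\leq\C_{D_{q'}}(x)$, so $x+y$ is as required.
\end{proof}

\begin{notat}
In Propositions~\ref{pointer} and~\ref{weilab}, $E$ is a nondegenerate symplectic space over $\F_q$, and $P\leq\Sp(E)$ is an elementary abelian $p$-group with $\C_E(P)=0$. It is normalized by a nilpotent group $D\leq\Sp(E)$. The nonzero fixed spaces $E_1,E_2,\dots$ of the maximal subgroups of $P$ form an orthogonal decomposition of $E$, and $D$ permutes them. On $E_i$, the group $P$ induces a group $\erz{y_i}$ of order $p$. Let $\mu$ be a linear character of $P$ with kernel $\C_P(E_1)$, and put $B=\C_D(\mu)$. Thus $B$ consists of the elements that stabilize $E_1$ and centralize $y_1$.
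\end{notat}
If $F\neq0$ is a nondegenerate $P$-submodule of some $E_i$, then $\abs F^{1/2}$ is odd and congruent to $\pm1$ modulo $p$. Hence $\abs F^{1/2}\geq2p-1\geq5$.

\begin{prop}\label{pointer}
Let $L\leq E$ be totally isotropic. There are $\theta\in L^\perp$ and $y\in P$ such that $T=\C_{D_2}(\theta y)$ has the following properties:
\begin{enumerate}
\item $T\leq B$, and $T<B$ unless $B=1$.
\item If $\ell(B)\geq2$ and $B$ acts nontrivially on $E_1$, then $\ell(T)\leq\ell(B)-2$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $\theta\in L^\perp$ uniformly at random, with components $\theta_i\in E_i$. If $F$ is nondegenerate, then $\theta\perp F$ has probability $\abs{F:F\cap L}^{-1}\leq\abs F^{-1/2}$. In particular, $\theta_1=0$ has probability at most $1/5$.

We claim that a given involution $c\in D$ stabilizes the orbit $\theta P$ with probability at most $3/5$. Choose $E_i$ not centralized by $c$.

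(a) Suppose that $c$ stabilizes $E_i$ and centralizes $y_i$. If $c$ stabilizes $\theta_iP$, which has odd length, then it fixes $\theta_i$. So $\theta\perp[E_i,c]$, which has probability at most $1/5$.

(b) Suppose that $c$ stabilizes $E_i$ and inverts $y_i$. If $c$ stabilizes $\theta_iP$, then $\theta$ is orthogonal to one of the $p$ conjugates of $[E_i,c]$ under $\erz{y_i}$. The semisimple self-adjoint operator $y_i+y_i^{-1}$ acts on $[E_i,c]$. Its eigenspaces there are nondegenerate, so of even dimension, and each eigenvalue generates a field of order congruent to $\pm1$ modulo $p$. Thus $\abs{[E_i,c]}\geq(2p-1)^2$, and the probability is at most $p/(2p-1)\leq3/5$.

(c) Suppose that $E_ic=E_k\neq E_i$. If $c$ stabilizes $\theta P$, then $\theta_k=\theta_icz$ for some $z\in\erz{y_k}$. So $\theta$ is orthogonal to the nondegenerate space $\{v-vcz\mid v\in E_i\}$. Again the probability is at most $p/(2p-1)$.

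Hence we can choose $\theta$ with $\theta_1\neq0$ such that the stabilizer $T_0$ of $\theta P$ in $B_2$ is proper, unless $B_2=1$. This gives (1) and (2) for $T_0$, except that (2) remains to be shown when $B$ is a $2$-group. In that case, suppose first that $B$ induces a group of order at least $4$ on $E_1$. We apply (a) to the involutions in a subgroup of order $4$ of the induced group. This excludes probability at most $3/5$. If the induced group has order $2$, we apply (a) to its generator, and the claim to an involution of $\C_B(E_1)$. This excludes probability at most $4/5$. In both cases the remaining $\theta$ satisfy $\theta_1\neq0$ and $\abs{B:T_0}\geq4$.

Since $\theta_1\neq0$, we may view $\mu$ as a linear form on the translations of the affine space $\theta P$ over $\F_p$. Apply Proposition~\ref{orbit} to the stabilizer of $\theta P$ in $D_2$. We get $y\in P$ with $\C_{D_2}(\theta y)\leq T_0$.
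\end{proof}

\section{Weil characters}
For a nondegenerate symplectic space $E$ over $\F_q$, let $\Hei(E)=E\times\F_q$ be the Heisenberg group, with product $(v,s)(v',s')=(v+v',s+s'+\frac12\erz{v,v'})$. A faithful irreducible complex module $W_E$ of $\Hei(E)$ extends to the Weil representation of $\Sp(E)\ltimes\Hei(E)$. Let $\omega$ be its character on $\Sp(E)$. We need two facts \cite{ger,howe}. First, $\abs{\omega(g)}^2=\abs{\C_E(g)}$. Second, if $E=F\perp F'$, then $W_E=W_F\otimes W_{F'}$ as a module for $\Sp(F)\times\Sp(F')$. The regular character of $D$ is denoted by $\rho_D$. A linear group is \emph{semiregular} if no element other than $1$ fixes a nonzero vector. The next lemma is well known.

\begin{lem}\label{cyc}
Let $E\neq0$, and let $C\leq\Sp(E)$ be cyclic and semiregular. Then at most one linear character of $C$ is missing from $\omega_C$, and none is missing if $\abs C$ is odd.
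\end{lem}
\begin{proof}
Let $d=\abs C$, and let $a_1,\dots,a_d$ be the multiplicities. Then
\[ \sum_{i<k}(a_i-a_k)^2=d\,[\omega_C,\omega_C]-\omega(1)^2=d-1. \]
If some $a_i$ vanishes, then $\omega(1)>1$ forces all the others to be $1$. In that case $d=\omega(1)+1$ is even.
\end{proof}

\begin{prop}\label{weilab}
Suppose that $B=1$, or that $B=\erz c$ has prime order $t\neq q$ and acts nontrivially on $E_1$. Then $\omega_D$ contains $\rho_D$.
\end{prop}
\begin{proof}
The abelian groups $\Pi=\prod_i\erz{y_i}$ and $\Sigma=\prod_i\erz{-1_{E_i}}$ lie in $\Sp(E)$ and are normalized by $D$. It suffices to find a linear character of one of them which has stabilizer $B$, and whose eigenspace in $W_E$ contains the regular $B$-module.

Suppose first that $B\neq1$ and $c$ acts on $E_1$ as a power of $y_1$. The normal subgroup $B$ of the nilpotent group $\N_D(E_1)$ has prime order, so it is central. Hence $\N_D(E_1)=B$. By Lemma~\ref{cyc} for $\erz{-y_1}$, one of the two eigenspaces of $-1$ on $W_{E_1}$ contains the regular $B$-module. Take the character of $\Sigma$ with this sign at $E_1$ and the opposite sign at every other $E_i$. Both signs occur in each $W_{E_i}$, so this character is as required.

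In the other cases, we find a character $\nu\neq1$ of $\erz{y_1}$ such that $\nu\times\rho_B$ occurs in $W_{E_1}$. Then the character $\nu\times1\times\dots\times1$ of $\Pi$ works, by Lemma~\ref{cyc} for the groups $\erz{y_i}$. If $B=1$, any $\nu\neq1$ will do. If $t\neq p$, then $\erz{y_1}\times B$ is cyclic and semiregular on $[E_1,c]$. So $\nu\times\rho_B$ occurs in $W_{[E_1,c]}$ for at least $p-1\geq2$ characters $\nu$, and the same follows for $W_{E_1}$. If $t=p$, then $H=\erz{y_1}\times B$ is faithful on $E_1$. The fixed spaces of its maximal subgroups decompose $E_1$ orthogonally, and at least two of them, say for $H_1$ and $H_2$, are nonzero. By Lemma~\ref{cyc}, $W_{E_1}$ contains $\rho_{H/H_1}\rho_{H/H_2}=\rho_H$.
\end{proof}

For nonabelian $P$ we need no hypothesis on stabilizers. The proof rests on an estimate.

\begin{lem}\label{est}
Let $P\leq\Sp(F)$ be extraspecial of exponent $p$, with center $Z$. Let $H\leq\Sp(F)$ be nilpotent and normalize $P$, with $H_p$ cyclic. Assume:
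\begin{enumerate}
\item $C=\C_H(P)$ is a $q'$-group, and $YZ$ is semiregular for every abelian normal subgroup $Y$ of $H$ contained in $C$.
\item The image $H_0$ of $H$ in $\GL(P/Z)$ normalizes a nontrivial $s$-subgroup of $\Sp(P/Z)$, for some prime $s\neq2,p$.
\end{enumerate}
Then
\[ 3\abs H+\sum_{1\neq g\in H}\abs{\C_F(g)}^{1/2}<\abs F^{1/2}. \]
\end{lem}
\begin{proof}
Write $\abs{P/Z}=e^2$ and $\abs F^{1/2}=b^e$, and put $x=e(p-1)/(2p)$. Let $\sigma$ be the left side divided by the right side. The element $g$ contributes $r(g)=\abs{[F,g]}^{-1/2}$ to $\sigma$.

By (1), no noncyclic abelian subgroup of $C$ is normal in $H$. So each Sylow subgroup of $C$ is cyclic or a $2$-group of maximal class \cite[Lemma~1.4]{berk}. Choose a cyclic $Y\unlhd H$ of index $\kappa\leq2$ in $C$, with $\kappa=1$ if $C$ is cyclic. The eigenvalues of a generator of $YZ$ are closed under inversion and $q$-th powers, and their multiplicities are divisible by $e$. So $b$ is at least the smallest power $q^f>1$ with $q^f\equiv\pm1\pmod{\abs{YZ}}$. Thus
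\[ b\geq2p-1,\qquad \abs Y\leq b+1,\qquad \abs{Y_{p'}}\leq(b+1)/p. \]
If $\kappa=2$, then $-1\in C'$, so the eigenspaces of $Z$ have dimension divisible by $2e$, and $b\geq(2p-1)^2$. The kernel of $H/C\to H_0$ is a cyclic group of inner automorphisms of $P$. Hence $\abs{H:Y}\leq\kappa p\abs{H_0}$.

An element that centralizes $Z$ and is conjugate to all its $Z$-multiples has a fixed space of dimension at most $\frac1p\dim F$. So $r(y)\leq b^{-2x}$ for $1\neq y\in P$. Now $\dim[F,[y,g]]\leq2\dim[F,g]$. Taking $y$ in $P$ or in $Y$, we obtain $r(g)\leq b^{-x}$ for $g\in H\setminus Y$, and this also holds for $1\neq g\in Y$. As $Y$ is semiregular, each coset of $Y$ contains at most one $g$ with $r(g)>b^{-e/2}$.

By (2), $e\neq3$. Suppose that $e=p$ or $e=9$. If $e=p$, the normalizer of the $s$-group in $\GL_2(p)$ is the normalizer of a maximal torus and is not nilpotent. So $\abs{H_0}\leq p^2-1$. If $e=9$, the $s$-group has order $5$, and its normalizer in $\operatorname{GSp}_4(3)$ has order $80$. In both cases $p\nmid\abs{H_0}$. An element of order $p$ in $H$ therefore lies in $Y$ or induces a nontrivial inner automorphism of $P$. It follows that $r(g)\leq b^{-2x}$ for $g\notin H_{p'}$. Summing over the cosets of $Y_{p'}$ in $H_{p'}$, and then over the remaining elements, we get
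\[ \sigma\leq\kappa\abs{H_0}\Bigl(b^{-x}+\frac{b+1}{p}\,b^{-e/2}+p(b+1)\bigl(b^{-2x}+3b^{-e}\bigr)\Bigr). \]
The right side is largest for $\kappa=1$ and $b=2p-1$. It is then less than $0.74$ for $e=5$, less than $0.85$ for $e=9$, and less than $0.1$ for $e=p\geq7$.

In the remaining cases $e\geq25$ and $e/p\geq5$. A nilpotent, completely reducible subgroup of $\GL(V)$ has order at most $\frac12\abs V^{1.58}$ \cite[Theorem~3.3]{mw}, and a $p$-element of $\GL(P/Z)$ has order at most $e$. So $\abs{H_0}\leq\frac12e^{4.16}$, and
\[ \sigma\leq\kappa p\abs{H_0}\bigl(b^{-x}+(b+1)b^{-e/2}+3(b+1)b^{-e}\bigr)\leq0.56\,\kappa p\,e^{4.16}b^{-x}. \]
Again the worst case is $\kappa=1$, $b=2p-1$. The bound is less than $0.01$ for $e=25$, less than $0.8$ for $e=27$, and less than $e^{5.16}5^{-e/3}<1$ for $e\geq49$.
\end{proof}

The last paragraph of the next proof adapts an argument from \cite[Lemma~3.2]{eg}.

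\begin{prop}\label{weilnonab}
Let $P\leq\Sp(E)$ have exponent $p$ and class $2$, with no linear constituent on $E\otimes\overline{\F}_q$. Let $D\leq\Sp(E)$ be nilpotent and normalize $P$. Assume:
\begin{enumerate}
\item $D_p$ and $D_q$ are cyclic, and $[E,g,g]\neq0$ for $1\neq g\in D$.
\item Whenever $\bar P=P/N$ is extraspecial, the image of $\N_D(N)$ on $\bar P/\Z(\bar P)$ normalizes a nontrivial $s$-subgroup of $\Sp(\bar P/\Z(\bar P))$, for some prime $s\neq2,p$.
\end{enumerate}
Then $\omega_D$ contains $\rho_D$.
\end{prop}
\begin{proof}
Decompose $E$ orthogonally into as many nonzero $P$-invariant parts as possible, subject to $D$ permuting the parts. Fix a part $F$. Let $\bar P$ and $H$ be the groups induced on $F$ by $P$ and $\N_D(F)$, and let $C=\C_H(\bar P)$. Grouping the constituents of a $q'$-group by their kernels gives an orthogonal decomposition. So by maximality, all constituents of $\bar P$ are faithful, and $\bar P$ is extraspecial. For the same reason, $Y\Z(\bar P)$ is semiregular for every abelian normal $q'$-subgroup $Y$ of $H$ in $C$.

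We construct a set of nonzero orthogonal idempotents in $\End(W_F)$ which forms three $H$-orbits, with all stabilizers equal to $C_q$. If $C_q=1$, then Lemma~\ref{est} shows that each irreducible character $\psi$ of $H$ occurs at least $3\psi(1)$ times in $W_F$. So $W_F$ has three regular summands, and we take the projections onto their basis vectors.

If $C_q\neq1$, choose an irreducible $\bar PH$-submodule $R$ of $[F,C_q]$. Let $u\in D$ have order $q$. If $u$ stabilizes $F$, centralizes $\bar P$ and satisfies $[F,u,u]\neq0$, we choose $R$ inside $[F,u,u]$. The kernel of $H$ on $R$ is $C_q$. In particular $R\leq\C_F(C_q)=[F,C_q]^\perp$, so $R$ is totally isotropic and is a subgroup of $\Hei(F)$. By Lemma~\ref{est} for the symplectic space $R\oplus R^*$, the group $H/C_q$ has more than three regular orbits on the characters $\lambda$ of $R$. We take the projections onto the $\lambda$-eigenspaces, for $\lambda$ in three regular orbits not containing the trivial character.

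Do this for one part in each $D$-orbit, and transport the idempotents to the other parts by conjugation in $\End(W_E)=\bigotimes_F\End(W_F)$. The parts can be colored with three colors in such a way that every element of $D$ preserving the coloring stabilizes each part. Indeed, a transitive nilpotent group lies in an iterated wreath product of cyclic groups of prime order. Such a product has at least three regular orbits on colorings, by induction, since $(3^t-3)/t\geq3$ for every prime $t$.

For each part, pick an idempotent from the orbit given by its color, and let $f$ be the product of these. Distinct $D$-conjugates of $f$ are orthogonal. The group $U=\C_D(f)$ stabilizes each part and acts on it through $C_q$. So it is a $q$-group centralizing $P$. It remains to show that $W_Ef$ contains the regular $U$-module.

We may assume $U\neq1$, so $u\in U$. By (1), some part $F$ has $[F,u,u]\neq0$. The corresponding tensor factor of $W_Ef$ is the $\lambda$-eigenspace $W_\lambda$ of $R\leq[F,u,u]$, for some $\lambda\neq1$. Take $v\in R$ with $\lambda(v)\neq1$, and let $1\neq g\in U$. As $u$ is a power of $g$, we have $v=[y,g]$ for some $y\in[F,g]\leq R^\perp$. Viewed in $\Hei(F)$, the element $y$ stabilizes $W_\lambda$ and conjugates $g^{-1}$ to $vg^{-1}$. So $g$ has trace $0$ on $W_\lambda$. Hence $W_\lambda$ is a multiple of the regular $U$-module, and so is $W_Ef$.
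\end{proof}

\section{Towers}
The material of this section is standard; compare \cite{tur} and \cite[\S4]{ge}.
\begin{defi}
An \emph{$A$-tower} of height $h$ in $G$ is a sequence of $A$-invariant $p_i$-subgroups $S_1,\dots,S_h$ such that $p_i\neq p_{i+1}$, $S_i$ normalizes $S_k$ for $i<k$, and $[S_1,\dots,S_h]\neq1$.
\end{defi}

\begin{lem}\label{exist}
Let $G\neq1$ be solvable. Suppose that $A$ is nilpotent with $\C_G(A)=1$, or that $A$ is generated by an anticentral element of $G$. Then $G$ contains an $A$-tower of height $h=h(G)$.
\end{lem}
\begin{proof}
Let $1=F_0<\dots<F_h=G$ be the upper Fitting series. We first choose $A$-invariant subgroups $R_i\unlhd G$ such that $R_i/F_{h-i}$ is a nontrivial $p_i$-group. Let $R_1/F_{h-1}$ be a nontrivial Sylow subgroup of $G/F_{h-1}$. Given $R_i$, work in $\bar G=G/F_{h-i-1}$, and let $S$ be a Sylow $p_i$-subgroup of $\bar R_i$. As $\bar R_i$ is not nilpotent, $\bar R_{i+1}=[O_{p_{i+1}}(\bar G),S]\neq1$ for some $p_{i+1}\neq p_i$. This subgroup is normal in $\bar R_i$ and so independent of $S$. Moreover, $[\bar R_{i+1},S^*]=\bar R_{i+1}$ for every $p_i$-subgroup $S^*$ of $R_i$ covering $R_i/F_{h-i}$.

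Put $H_h=G$. For $i=h,\dots,1$, let $S_i$ be an $A$-invariant Sylow $p_i$-subgroup of $R_i\cap H_i$, and let $H_{i-1}=\N_{H_i}(S_i)$. In the first case, $S_i$ exists by \cite[Lemma~8.1]{dade}. In the second case, the generator of $A$ remains anticentral in each $H_i$ and normalizes a Sylow subgroup of each normal subgroup of $H_i$, for each prime \cite[3.1, 3.4, 3.5]{lad}. The Frattini argument gives $H_iF_{h-i}=G$. So $S_i$ covers $R_i/F_{h-i}$, and by induction $[S_1,\dots,S_i]$ does too.
\end{proof}

\begin{notat}
Let $\abs G$ be odd. A tower is \emph{minimal} if $\sum\abs{S_i}$ is minimal for its height. For such a tower put $G_i=S_1\cdots S_i$, $\Gamma_i=A\ltimes G_i$, and
\[ P_h=S_h,\qquad P_i=S_i/\C_{S_i}(P_{i+1}),\qquad V_i=P_i/P_i'. \]
We also put $S_0=G_0=1$.
\end{notat}

\begin{lem}\label{special}
In a minimal tower, $P_i$ has exponent $p_i$ and class at most $2$, and $V_i$ is an irreducible $\Gamma_{i-1}$-module. The group $P_1$ is abelian, and $\C_{P_i}(S_{i-1})=P_i'$ for $i>1$.
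\end{lem}
\begin{proof}
A subgroup $X\leq S_i$ has trivial image in $P_i$ exactly if $[X,S_{i+1},\dots,S_h]=1$. So $P_1$ has no proper nontrivial $A$-invariant subgroup. Let $i>1$. The groups $[S_1,\dots,S_k]$ also form a tower, so they equal $S_k$, and $[P_i,S_{i-1}]=P_i$. By minimality, $S_{i-1}$ centralizes every proper $\Gamma_{i-1}$-invariant subgroup of $P_i$. It has no fixed points on $V_i$, so $V_i$ is irreducible and $\C_{P_i}(S_{i-1})=P_i'$. Hence $P_i=[P_i,S_{i-1}]$ centralizes $P_i'$. As $p_i$ is odd, the $p_i$-th power map induces an $S_{i-1}$-homomorphism $V_i\to P_i'$, which must be trivial.
\end{proof}

\section{Fitting height}
The idea of minimizing the length of the stabilizer over the conjugates of a linear form is due to Turull and Yang~\cite{ty}. We learned it from~\cite{eg}, along with the use of $p$-stability and the device of going back two levels at an extraspecial section.

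\begin{thm}\label{tower}
Let $A$ be nilpotent, and let $S_1,\dots,S_h$ be a minimal $A$-tower in a group of odd order. If every $A_{p_i}$ is cyclic, then at most $\ell(A)$ of the $A$-modules $V_i$ are eccentric.
\end{thm}
\begin{proof}
Let $n_i$ be $\ell(A)$ minus the number of eccentric modules among $V_1,\dots,V_i$. A \emph{form of level $i$} is a nonzero linear form $v$ on an $S_{i-1}$-invariant subspace of $V_i\otimes\overline{\F}_{p_i}$. The group $\Gamma_{i-1}$ permutes these forms. An element fixing $v$ stabilizes its domain. Put
\[ m(v)=\min\{\ell(\C_A(vg))\mid g\in G_{i-1}\}. \]
We show by induction that $m(v)\leq n_i$ for all forms of level $i$. This gives $n_h\geq0$, as required. For $i=1$, note that $A$ can fix a form only if $V_1$ is not eccentric.

Let $w$ be a form of level $j+1$. Write $q=p_j$, $Q=P_j$ and $Z=Q'$, and let $W$ be the dual of $V_{j+1}\otimes\overline{\F}_{p_{j+1}}$. Then $w$ lies in a quotient of the $Q$-module $W$, and $\C_W(Q)=0$. We are free to replace $w$ by a $G_j$-conjugate, conjugating the objects attached to it as well. After fixing a root of unity, we regard a nontrivial character of an $S_{i-1}$-invariant subgroup of $V_i$ as a form of level $i$.

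\begin{step}
We may assume that $V_{j+1}$ is eccentric, and that $Z$ acts on $w$ by a linear character $\zeta$.
\end{step}
The $Z$-orbits on $wQ$ form an affine space with translation group $Q/\C_Q(w)Z\neq1$. The stabilizer of $wQ$ in $A$ acts on it by affine maps. Let $\theta\neq0$ be a linear form on the translations, viewed as a form on $V_j$. By induction we may assume $\ell(\C_A(\theta))\leq n_j$. Proposition~\ref{orbit} gives $x\in Q$ with $\C_A(wx)\leq\C_A(\theta)$. So $m(w)\leq n_j$, which suffices if $V_{j+1}$ is not eccentric.

Let $w_\zeta\neq0$ be the component of $w$ for a character $\zeta$ of $Z$. We may assume $\ell(\C_A(w_\zeta))=m(w_\zeta)$. Proposition~\ref{orbit}, applied to the orbit $wZ$, gives $z\in Z$ such that $\C_A(wz)$ fixes $\zeta$. It then fixes $w_\zeta$, so $m(w)\leq m(w_\zeta)$, and we may replace $w$ by $w_\zeta$.

It remains to prove $m(w)<n_j$. Let $\Delta=\C_{\Gamma_{j-1}}(\zeta)$, and let $U$ be the span of $wQ$. Then $S_{j-1}\leq\Delta$, and $\C_A(wx)\leq\C_A(\zeta)\leq\Delta$ for all $x\in Q$.

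\begin{step}
We may assume that $j\geq2$ and that $Q$ acts on $U$ through a $\Delta$-invariant quotient $\Hei(E)$. Here $\Delta$ acts through $\Sp(E)$, and $E$ is a completely reducible $\Delta$-module.
\end{step}
Suppose that some $\Delta$-invariant abelian subgroup $N$ of $Q/\ker\zeta$ meets $Z/\ker\zeta$ trivially and acts nontrivially on $U$. We may assume that $w$ has a component $w_\lambda\neq0$ for a character $\lambda\neq1$ of $N$. As $N$ embeds in $V_j$, the character $\lambda$ is a form of level $j$. So we may assume that $B=\C_A(\zeta)\cap\C_A(\lambda)$ has $\ell(B)\leq n_j$. By Proposition~\ref{orbit} for the orbit $wN$, there is $x\in N$ with $\C_A(wx)\leq B$. Then $\C_A(wx)$ fixes $w_\lambda$. If $\C_A(wx)=B$, then $B$ has a trivial composition factor on the $(\zeta,\lambda)$-eigenspace of $W$. The $A$-submodule generated by this eigenspace is induced from it, so $W$ is not eccentric, a contradiction. Thus $m(w)<n_j$.

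Assume now that there is no such $N$. Then $\zeta\neq1$, so $j\geq2$. Every $\Delta$-invariant abelian subgroup $N_1$ of $Q/\ker\zeta$ containing $Z/\ker\zeta$ is the direct product of $Z/\ker\zeta$ and $[N_1,S_{j-1}]$, and the second factor acts trivially on $U$. Taking $N_1$ to be the center, we see that $\bar Q=Q/\C_Q(U)$ is an extraspecial $\Delta$-invariant quotient. It also follows that $E=\bar Q/\Z(\bar Q)$ has no nonzero $\Delta$-invariant totally isotropic subspace. So every $\Delta$-submodule of $E$ has an orthogonal complement. Finally, $\bar Q$ is a vector space under $x+y=xy[x,y]^{-1/2}$, and the additive commutator $[\bar Q,S_{j-1}]$ is a $\Delta$-invariant complement to the center. This identifies $\bar Q$ with $\Hei(E)$ as claimed.

Let $K$ be the kernel of $\C_A(\zeta)$ on $E$, and let $D=\C_A(\zeta)/K\leq\Sp(E)$. The image $L$ of $\C_Q(w)$ in $E$ is totally isotropic, since $\Z(\bar Q)$ moves $w$. The assumptions made so far hold for all conjugates of $w$. Conjugating by $S_{j-1}$ changes none of $\zeta$, $E$, $K$ and $D$.

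\begin{step}
We have $[E,g,g]\neq0$ for $1\neq g\in D$. For each $\theta\in L^\perp$ there is $x\in Q$ such that the image of $\C_A(wx)$ in $D$ lies in $\C_{D_2}(\theta)$.
\end{step}
If $[E,g,g]=0$, then $g$ is a $q$-element. The image of $\Delta$ in $\Sp(E)$ has a normal $2$-complement, which is completely reducible and so has no nontrivial normal $q$-subgroup. Groups of odd order are $q$-stable \cite[Theorem~3.8.4]{gor}, so $g=1$.

The $Z$-orbits on $wQ$ form an affine space with translation group $E/L$, whose dual is $L^\perp$. By Proposition~\ref{orbit}, there is $x\in Q$ such that $\C_A(wx)$ fixes $\theta$, and its elements $g$ of odd order centralize $L^\perp$. For these, $[E,g]\leq L\leq L^\perp$. So $[E,g,g]=0$, and $g\in K$.

\begin{step}
If $\omega_D$ contains $\rho_D$, then $K$ fixes no point of $wQ$.
\end{step}
Let $\chi$ be the faithful irreducible character of $\bar Q$ over $\zeta$. Its homogeneous component $W_\chi\leq W$ has stabilizer $\C_A(\zeta)$ in $A$. Let $H$ be the $p_{j+1}$-complement of $\C_A(\zeta)$. The Brauer character of $H\ltimes\bar Q$ on $W_\chi$ is an ordinary character. By Gallagher's theorem \cite[Corollary~6.17]{isa}, its restriction to $H$ is $\omega\beta$ for some character $\beta$ of $H$.

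If $K$ fixes a point of $wQ$, then $K\cap H$ fixes a nonzero vector of $W_\chi$. So $\beta$ has an irreducible constituent with $K\cap H$ in its kernel. The complex conjugate of this constituent occurs in $\omega_H$. Hence $H$ fixes a nonzero vector of $W_\chi$, and so does $\C_A(\zeta)$. Summing its $A$-conjugates gives a nonzero fixed vector of $A$ in $W$, a contradiction.

\begin{step}
If $P_{j-1}$ is nonabelian, then $m(w)<n_j$.
\end{step}
Here $j\geq3$. The group $P_{j-1}$ is faithful on $V_j$, and its constituents all have the same degree by Clifford's theorem. So none of them is linear. Let $P_{j-1}/N$ be extraspecial with center $R/N$. Since $S_{j-2}$ centralizes $P_{j-1}'$, it normalizes $R$ and preserves the commutator form on $P_{j-1}/R$. It acts nontrivially there. So Proposition~\ref{weilnonab} applies to the image of $P_{j-1}$ in $\Sp(E)$, and $\omega_D$ contains $\rho_D$. This holds for every conjugate of $w$.

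Take $0\neq\theta\in L^\perp$. It defines a form on $V_j$, and we may assume that the stabilizer $B$ of this form in $A$ has $\ell(B)\leq n_j$. By Steps~3 and~4, some $\C_A(wx)$ lies in $B$ and does not contain $K\leq B$. Thus $m(w)<n_j$.

\begin{step}
If $P_{j-1}$ is abelian, then $m(w)<n_j$.
\end{step}
Let $\mu$ be a character of $P_{j-1}$ occurring in $E\otimes\overline{\F}_q$. It is a form of level $j-1$, so we may assume $\ell(\C_A(\mu))\leq n_{j-1}$. Put $E_1=\C_E(\ker\mu)$, $\hat B=\C_A(\zeta)\cap\C_A(\mu)$ and $B=\hat B/K=\C_D(\mu)$. Choose $\theta$, $y$ and $T$ by Proposition~\ref{pointer}, and lift $y$ to $S_{j-1}$. Step~3, applied to $wy$ and $\theta y$, gives $x\in Q$ such that the image of $C=\C_A(wyx)$ in $D$ lies in $T$.

We have $C<\hat B$. Indeed, $T<B$ if $B\neq1$. If $B=1$, then $K\not\leq C$ by Proposition~\ref{weilab} and Step~4. So we are done if $n_j=n_{j-1}$ or if $\hat B<\C_A(\mu)$.

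Otherwise $V_j$ is eccentric and $\hat B=\C_A(\mu)$. As in Step~2, the $\mu$-eigenspace of $V_j\otimes\overline{\F}_q$ is then eccentric for $\hat B$. Hence $B_{q'}$ acts nontrivially on $E_1$. If $\ell(B)\geq2$, then $\ell(T)\leq\ell(B)-2$. If $\ell(B)=1$, then $T=1$, and $C<K$ by Proposition~\ref{weilab} and Step~4. In both cases
\[ \ell(C)\leq\ell(\hat B)-2\leq n_{j-1}-2<n_j. \]
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{anti}]
We may assume $G\neq1$. Being of odd order, $G$ is solvable. For Theorem~\ref{anti}, put $A=\erz a$. By Lemma~\ref{exist}, there is a minimal $A$-tower of height $h(G)$.

If $\C_G(A)=1$, then $A$ is a Carter subgroup of $A\ltimes S_i$, and so of its quotient $A\ltimes V_i$. Thus every $V_i$ is eccentric, and Theorem~\ref{tower} gives $h(G)\leq\ell(A)$.

Let $a$ be anticentral and $i\geq2$. By the Jordan--H\"older theorem, the irreducible $\Gamma_{i-1}$-module $V_i$ is isomorphic to a section of a chief factor of $G$. This factor is not central, because $S_{i-1}$ acts nontrivially on $V_i$. So $a$ has no nontrivial fixed point on it \cite[Proposition~4.1]{lad}, and $V_i$ is eccentric. Theorem~\ref{tower} gives $h(G)-1\leq\ell(A)$.
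\end{proof}

Two obstacles separate Theorem~\ref{main} from the full conjecture. If $A_q$ is noncyclic for a prime $q$ dividing $\abs G$, then Example~\ref{bad} shows that one cannot always pass from a linear form to a point without enlarging the stabilizer. If $\abs G$ is even, then $q$-stability fails, and so do the estimates of Sections~3 and~4 for small modules. We leave both cases open.

\begin{thebibliography}{99}
\bibitem{ty} Turull and Yang, proof of the coprime Fitting height conjecture, quoted from~\cite{eg}, where it is reference~13.
\end{thebibliography}

\end{document}
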